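\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate]{format=\normalfont}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\End}{\operatorname{End}\nolimits}
\newcommand{\Nrd}{\operatorname{Nrd}\nolimits}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\begin{document}
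\title[Torsion integrals and antipodes]{Torsion integrals and antipodes of PI Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be an affine noetherian Hopf algebra satisfying a polynomial identity. Brown asked whether some power of its antipode $S$ must be inner. We prove that this is true when $H$ is semiprime, because the homological integral is then torsion, and that it is false in general, already in Gelfand--Kirillov dimension one. We also answer his question about the inner automorphism in the Brown--Zhang formula for $S^4$: for every noetherian AS-Gorenstein Hopf algebra with bijective antipode, it is conjugation by a group-like element. The applications concern the order of the antipode, the role of the base field, and Hopf algebras which are finite over their centres.
\end{abstract}
\maketitle

\section{Introduction}

The antipode $S$ of a finite dimensional Hopf algebra has finite order. Radford \cite{R} deduced this from a formula which expresses $S^4$ through a character and a group-like element, both attached to integrals. For noetherian Hopf algebras, Lu--Wu--Zhang \cite{LWZ} found a homological substitute for the integral, and Brown--Zhang \cite{BZ} used it to recover Radford's formula up to an unidentified inner automorphism. One consequence is that some power of $S$ is inner if the Hopf algebra is a finite module over its centre. Brown \cite[\S6.2]{Br} asked whether this persists under a polynomial identity (PI), and what the inner automorphism is.

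A similar finiteness phenomenon occurs in commutative algebra. Dao--Iyama--Takahashi--Wemyss \cite{DITW} showed that a Cohen--Macaulay normal domain with a noncommutative crepant resolution is $\Q$-Gorenstein. Their idea is that the Nakayama functor preserves the resolving module, so that comparing determinants makes the canonical class torsion. In this paper we apply that idea to Hopf algebras, with the integral in the role of the canonical class. It gives a positive answer to Brown's first question in the semiprime case, and it shows where to look for a counterexample in general.

\subsection{Summary of Results}
A noetherian Hopf algebra $H$ over a field $k$ is \emph{AS-Gorenstein} if it has finite injective dimension $d$, and $\Ext^i_H(k,H)$ is one-dimensional for $i=d$ and zero otherwise, on both sides. The \emph{integral} of $H$ is then $\int_H=\Ext^d_H(k,H)$, where $k$ is the trivial left module. The right action of $H$ on $\int_H$ is through a character $\alpha\colon H\to k$, and we call the integral \emph{torsion} if $\alpha$ has finite order under convolution. Every affine noetherian PI Hopf algebra is AS-Gorenstein \cite[Theorems 0.1 and 0.2]{WZ}, and has bijective antipode \cite{Sk}.

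Question I of \cite{Br} asks whether every affine noetherian PI Hopf algebra has an inner power of its antipode. Our first result settles this.

\begin{theorem}[Theorems \ref{semiprime} and \ref{example}]\label{intro main}
Let $k$ be an algebraically closed field.
\begin{enumerate}
\item If $H$ is a semiprime affine noetherian PI Hopf algebra, then $\alpha$ has finite order $n$, which is at most the PI degree of $H$. Moreover $S^{4n}$ is conjugation by a group-like element.
\item If $k$ has characteristic zero, then there is an affine noetherian PI Hopf algebra of Gelfand--Kirillov dimension one on whose centre $S^2$ acts with infinite order. No power of its antipode is inner.
\end{enumerate}
\end{theorem}

Part (1) goes beyond the case of algebras finite over their centres, as the prime Hopf algebra of Gelaki--Letzter \cite{GL} shows. The dimension in part (2) is the smallest possible, by Radford's theorem.

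The group-like element in part (1) comes from our second result, which needs no polynomial identity and answers Question G of \cite{Br}.

\begin{theorem}[Theorem \ref{radford}]\label{intro radford}
Let $H$ be a noetherian AS-Gorenstein Hopf algebra with bijective antipode. Then there is a canonical group-like element $g\in H$ such that
\[
S^4(h)=g^{-1}\bigl(\alpha^{-1}(h_1)\,h_2\,\alpha(h_3)\bigr)g\qquad\text{for all }h\in H.
\]
\end{theorem}

With $g$ replaced by some unit of $H$, this is \cite[Corollary 4.6]{BZ}; see \cite{LWY} for extensions of that result. As far as we know, the formula with a group-like element was previously available only when $H$ has integrals of the classical kind, for instance when it is finite dimensional \cite{R} or co-Frobenius \cite{BBT}. Our proof rotates tensor factors. This principle is borrowed from the categorical forms of Radford's theorem \cite{ENO,FSS}, where it is applied to finite tensor categories.

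\subsection{Applications}
The first application concerns the order of the antipode. Recall that $S$ is \emph{locally finite} if $H$ is a union of finite dimensional $S$-stable subspaces.

\begin{corollary}\label{order}
Let $H$ be a noetherian AS-Gorenstein Hopf algebra with bijective antipode, and let $g$ be as in Theorem \ref{intro radford}.
\begin{enumerate}
\item If some positive power of $g$ is central, then $S$ is locally finite. This applies whenever the group-like elements of $H$ form a torsion group.
\item If $H$ is affine, semiprime and PI, then $S$ has finite order if and only if some positive power of $g$ is central.
\end{enumerate}
\end{corollary}

The second determines the fields over which Brown's question has a positive answer, outside characteristic two.

\begin{corollary}\label{fields}
Let $k$ be an algebraically closed field of characteristic different from two. The following conditions are equivalent.
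\begin{enumerate}
\item Every affine noetherian PI Hopf $k$-algebra has an inner power of its antipode.
\item $k$ is algebraic over a finite field.
\end{enumerate}
\end{corollary}

The implication (2)$\Rightarrow$(1) also holds in characteristic two, where we leave the converse open. The third application, obtained by dualising our counterexample, is a negative answer to Question H of \cite{Br}.

\begin{corollary}\label{centre}
In characteristic zero, there is an affine noetherian Hopf algebra which is a finite module over its centre and whose antipode has infinite order.
\end{corollary}

The algebra in Corollary \ref{centre} has the same dihedral shape as the algebras $D(m,d,\xi)$ of Wu--Liu--Ding \cite{WLD}. We believe that the corollary can also be read off from their formula for the antipode, so we claim no priority for it. In the same way, the algebra in Theorem \ref{intro main}(2) is a close relative of the finite duals computed by Li--Liu \cite{LL}, although we are not aware that any consequence for Question I has been drawn from them. Our proofs use neither paper.

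\subsection{Notation}
The field $k$ is algebraically closed, and modules are left modules unless we say otherwise. For a Hopf algebra $H$, we write $\Delta(h)=h_1\otimes h_2$ and $H^+=\ker\eps$. Characters of $H$ form a group under convolution, with $\chi^{-1}=\chi\circ S$; in particular $\chi\circ S^2=\chi$. A character $\chi$ gives a one-dimensional module $k_\chi$ and two commuting algebra automorphisms
\[
\tau^l_\chi(h)=\chi(h_1)h_2,\qquad \tau^r_\chi(h)=h_1\chi(h_2),
\]
both of which commute with $S^2$. The twist of a module $W$ by an automorphism $\phi$ is denoted by ${}_\phi W$. A power of $S$ always means a positive power.

\section{Homological integrals}
In this section we prove Theorem \ref{intro radford}. In Section \ref{base change} we transport the integral to tensor powers of $H$. In Section \ref{antipode} we do this in two ways, and obtain $g$ as the ratio of the results.

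\subsection{Base change}\label{base change}
The following hypothesis, which holds for all noetherian AS-Gorenstein Hopf algebras with bijective antipode, is all that we need.

\begin{definition}
A Hopf algebra $H$ \emph{admits a homological integral} if $S$ is bijective, the module $k$ has a resolution by finitely generated projective modules, and $\int_H=\Ext^d_H(k,H)$ is one-dimensional for some $d\ge0$.
\end{definition}

Throughout this section $H$ admits a homological integral. We fix $d$ and a nonzero element $\xi\in\int_H$, and define the character $\alpha$ by $\xi h=\alpha(h)\xi$.

For a left ideal $\fa$ of an algebra $\Lambda$, consider the right $\Lambda$-module
\[
E(\fa)=\Ext^d_\Lambda(\Lambda/\fa,\Lambda).
\]
We call an algebra homomorphism $f\colon\Lambda\to\Lambda'$ \emph{flat} if it makes $\Lambda'$ a flat $\Lambda$-module on both sides. The exact functor $\Lambda'\otimes_\Lambda-$ then induces a map $f_*\colon E(\fa)\to E(\Lambda'f(\fa))$, and
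\begin{equation}\label{functorial}
f_*(\eta\lambda)=f_*(\eta)f(\lambda),\qquad (f'f)_*=f'_*f_*.
\end{equation}
For a flat homomorphism $f\colon H\to\Lambda$, we put
\[
\fa_f=\Lambda f(H^+),\qquad \xi_f=f_*(\xi)\in E(\fa_f).
\]

\begin{lemma}\label{flat}
If $f\colon H\to\Lambda$ is flat, then there is an isomorphism of right $\Lambda$-modules $\int_H\otimes_H\Lambda\cong E(\fa_f)$ which sends $\xi\otimes1$ to $\xi_f$.
\end{lemma}
\begin{proof}
Let $P_\bullet$ be a resolution of $k$ by finitely generated projective modules. By flatness on the right, $\Lambda\otimes_HP_\bullet$ is a projective resolution of $\Lambda/\fa_f$. We have $\Hom_\Lambda(\Lambda\otimes_HP_\bullet,\Lambda)=\Hom_H(P_\bullet,H)\otimes_H\Lambda$. By flatness on the left, the cohomology of this complex in degree $d$ is $\int_H\otimes_H\Lambda$.
\end{proof}

We apply this to the comultiplication and its iterate.

\begin{lemma}\label{free}
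Let $f_0=(\Delta\otimes\id)\Delta\colon H\to H^{\otimes3}$.
\begin{enumerate}
\item The homomorphisms $\Delta$ and $f_0$ are flat.
\item $E(\fa_\Delta)$ is free with basis $\xi_\Delta$, both over $H\otimes1$ and over $1\otimes H$.
\item $E(\fa_{f_0})$ is free with basis $\xi_{f_0}$ over $H\otimes H\otimes1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For any algebra homomorphism $\phi\colon H\to B$, the map
\begin{equation}\label{galois}
H\otimes B\to B\otimes H,\qquad h\otimes b\mapsto\phi(h_1)b\otimes h_2
\end{equation}
has the inverse $b\otimes h\mapsto h_2\otimes\phi(S^{-1}h_1)b$. It is an isomorphism of $(H,B)$-bimodules, where $H$ acts on the target through $(\phi\otimes\id)\Delta$.\\
(1) Taking $\phi=\id$ shows that $H\otimes H$ is free as a left $H$-module through $\Delta$. The same argument for $H^{\mathrm{op}}$ gives freeness on the right. Hence $\Delta$ is flat, and so are $\Delta\otimes\id$ and $f_0$.\\
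(2) Apply $\int_H\otimes_H-$ to \eqref{galois} with $\phi=\id$, and use Lemma \ref{flat}. This gives the assertion over $H\otimes1$. The same bijection for $H^{\mathrm{cop}}$ gives it over $1\otimes H$.\\
(3) Argue as in (2), with $\phi=\Delta$.
\end{proof}

\subsection{Application to the antipode}\label{antipode}
Put $\fa=\fa_\Delta$. Let $c$ be the algebra automorphism of $H\otimes H$ given by
\[
c(h\otimes h')=S^2(h')\otimes h,
\]
and let $\Delta'=c\Delta$. We also put
\[
\psi=S\tau^l_\alpha,\qquad \nu=S^2\tau^l_\alpha.
\]
The algebra automorphism $\nu$ is the \emph{Nakayama automorphism} of \cite{BZ}. Part (3) below is a standard property of it, which we prove in our setting.

\begin{proposition}\label{rotate}
With the notation above, the following statements hold.
\begin{enumerate}
\item $\fa_{\Delta'}=\fa$, and $\xi_{\Delta'}$ is a basis of $E(\fa)$ over $H\otimes1$.
\item For all $h\in H$,
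\[
\xi_\Delta(h\otimes1)=\xi_\Delta(1\otimes\psi(h))\quad\text{and}\quad
\xi_{\Delta'}(1\otimes h)=\xi_{\Delta'}(S^2\psi(h)\otimes1).
\]
\item $\nu$ fixes every central element of $H$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Write $\rho(h)=1\otimes h-S(h)\otimes1$. The identities
\[
\rho(h)=(S(h_1)\otimes1)\bigl(\Delta(h_2)-\eps(h_2)\bigr),\qquad
\Delta(h)-\eps(h)=(h_1\otimes1)\rho(h_2)
\]
show that the elements $\rho(h)$ generate the left ideal $\fa$. Since $c(\rho(h))=-\rho(S(h))$ and $S$ is bijective, we get $\fa_{\Delta'}=c(\fa)=\fa$. Thus $c_*$ is a bijection of $E(\fa)$, and it sends $\xi_\Delta$ to $\xi_{\Delta'}$. As $c(1\otimes H)=H\otimes1$, the second assertion follows from Lemma \ref{free}(2) and \eqref{functorial}.\\
(2) We have $h\otimes1=\Delta(h_1)(1\otimes S(h_2))$ and $\xi_\Delta\Delta(h)=\alpha(h)\xi_\Delta$. This gives the first equality, and applying $c_*$ gives the second.\\
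(3) Let $z$ be central. Then $\rho(S^{-1}z)=1\otimes S^{-1}(z)-z\otimes1$ is central in $H\otimes H$ and lies in $\fa$. It therefore annihilates $(H\otimes H)/\fa$, and hence $E(\fa)$. By (2),
\[
\xi_\Delta(1\otimes S^{-1}(z))=\xi_\Delta(z\otimes1)=\xi_\Delta(1\otimes\psi(z)).
\]
Lemma \ref{free}(2) gives $S^{-1}(z)=\psi(z)$, that is, $\nu(z)=z$.
\end{proof}

Since $\xi_\Delta$ and $\xi_{\Delta'}$ are both bases of $E(\fa)$ over $H\otimes1$, there is a unique unit $g\in H$ such that
\begin{equation}\label{define g}
\xi_{\Delta'}=\xi_\Delta(g\otimes1).
\end{equation}
It does not depend on the choice of $\xi$. Let $\kappa=(\tau^l_\alpha)^{-1}\tau^r_\alpha$, so that $\kappa(h)=\alpha^{-1}(h_1)h_2\alpha(h_3)$.

\begin{theorem}\label{radford}
Let $H$ be a Hopf algebra which admits a homological integral.
\begin{enumerate}
\item The element $g$ is group-like.
\item $S^{4m}(h)=g^{-m}\kappa^m(h)g^m$ for all $h\in H$ and $m\ge1$.
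\item If $\alpha$ has finite order $n$, then $S^{4n}$ is conjugation by $g^{-n}$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Consider the three homomorphisms $H^{\otimes2}\to H^{\otimes3}$ given by
\[
j_1=\id\otimes\Delta,\qquad j_2(h\otimes h')=S^2(h'_2)\otimes h\otimes h'_1,\qquad j_3=\Delta\otimes\id.
\]
They are flat by Lemma \ref{free}(1), since $j_2$ is $j_1$ followed by an automorphism of $H^{\otimes3}$. As $S^2$ is a coalgebra map, we have
\begin{align*}
f_0=j_1\Delta=j_3\Delta&\colon\ h\mapsto h_1\otimes h_2\otimes h_3,\\
f_1:=j_1\Delta'=j_2\Delta&\colon\ h\mapsto S^2(h_3)\otimes h_1\otimes h_2,\\
f_2:=j_2\Delta'=j_3\Delta'&\colon\ h\mapsto S^2(h_2)\otimes S^2(h_3)\otimes h_1.
\end{align*}
Proposition \ref{rotate}(1) shows that $\fa_{f_0}=\fa_{f_1}=\fa_{f_2}$. Apply $(j_1)_*$, $(j_2)_*$ and $(j_3)_*$ to \eqref{define g}. By \eqref{functorial}, we obtain in $E(\fa_{f_0})$ the equalities
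\[
\xi_{f_1}=\xi_{f_0}(g\otimes1\otimes1),\qquad
\xi_{f_2}=\xi_{f_1}(1\otimes g\otimes1),\qquad
\xi_{f_2}=\xi_{f_0}(\Delta(g)\otimes1).
\]
Hence $\xi_{f_0}(g\otimes g\otimes1)=\xi_{f_0}(\Delta(g)\otimes1)$, and Lemma \ref{free}(3) gives $\Delta(g)=g\otimes g$.\\
(2) By Proposition \ref{rotate}(2) and \eqref{define g},
\[
\xi_\Delta(hg\otimes1)=\xi_\Delta(g\otimes\psi(h))=\xi_{\Delta'}(1\otimes\psi(h))
=\xi_{\Delta'}(S^2\psi^2(h)\otimes1)=\xi_\Delta(g\,S^2\psi^2(h)\otimes1).
\]
Thus $S^2\psi^2(h)=g^{-1}hg$. Now $\tau^l_\alpha S=S(\tau^r_\alpha)^{-1}$, so $\psi^2=S^2\kappa^{-1}$. This proves the case $m=1$. By (1), the algebra automorphism $\kappa$ fixes $g$, and the general case follows by induction.\\
(3) If $\alpha^n=\eps$, then $\kappa^n=\id$.
\end{proof}

\section{Torsion Integrals and Inner Powers}
By Theorem \ref{radford}(3), a torsion integral gives an inner power of the antipode. In this section we find out when the integral is torsion, and when the converse holds. The corollaries from the introduction are proved in Section \ref{applications}.

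\subsection{Determinant}
We begin with the analogue of the torsion argument in \cite{DITW}. A single module preserved by the Nakayama automorphism is enough to reverse Theorem \ref{radford}(3).

\begin{proposition}\label{criterion}
Suppose that $H$ admits a homological integral, and that ${}_\nu W\cong W$ for some nonzero finite dimensional module $W$. Then some power of $S$ is inner if and only if $\alpha$ has finite order.
\end{proposition}
\begin{proof}
One direction is Theorem \ref{radford}(3). For the other, suppose that $S^{2m}$ is inner for some $m>0$. Since $\nu^m=S^{2m}\tau^l_{\alpha^m}$, we have
\[
W\cong{}_{\nu^m}W=k_{\alpha^m}\otimes{}_{S^{2m}}W\cong k_{\alpha^m}\otimes W.
\]
So for every power $\chi$ of $\alpha^m$, there is an isomorphism $\phi\colon k_\chi\otimes W\to W$. As an element of $\End_k(W)$, it satisfies $h_1\phi S(h_2)=\chi(h)\phi$ for all $h\in H$. Eigenvectors for distinct characters are linearly independent, so there are only finitely many such $\chi$.
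\end{proof}

In the semiprime case, $\nu$ preserves the generic simple modules, and we can specialise their determinants at the counit. We use the following facts about a prime noetherian PI ring $A$ with centre $Z$.
\begin{enumerate}[label=(\alph*)]
\item Every nonzero ideal of $A$ contains a nonzero element of $Z$. Inverting the nonzero elements of $Z$ gives a central simple algebra $Q$ over the fraction field $F$ of $Z$ \cite[13.6.4, 13.6.5]{MR}. The degree of $Q$ is the \emph{PI degree} of $A$.
\item Let $T\subset F$ be generated over $Z$ by the coefficients of the reduced characteristic polynomials $p_b(t)=\Nrd(t-b)$, for $b\in A$. Then the trace ring $TA\subset Q$ is a finitely generated $A$-module \cite[13.9.11]{MR}.
\item Since $TA$ is generated over $A$ by finitely many central elements, every prime ideal of $A$ is the contraction of a prime ideal of $TA$ \cite[10.2.9]{MR}.
\end{enumerate}
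The PI degree of a semiprime ring is the largest PI degree of a prime factor ring.

\begin{theorem}\label{semiprime}
Let $H$ be a semiprime affine noetherian PI Hopf algebra. Then $\alpha$ has finite order $n$, which is at most the PI degree of $H$, and $S^{4n}$ is conjugation by the group-like element $g^{-n}$.
\end{theorem}
\begin{proof}
By \cite{WZ,Sk}, $H$ admits a homological integral. Choose a minimal prime $P\subset H^+$, put $A=H/P$, and let $m$ be the PI degree of $A$. By Theorem \ref{radford}, it is enough to show that $\alpha$ has order at most $m$.

We first show that $\nu$ induces an automorphism of $A$ which fixes its centre. Let $N$ be the intersection of the other minimal primes, with $N=H$ if there are none. Since $H$ is semiprime, $N\cap P=0$, and $N$ maps isomorphically onto a nonzero ideal of $A$. By (a), there is $0\neq v\in N$ whose image in $A$ is central. This image is a regular element, so $P$ is the annihilator of $v$. If $z\in H$ has central image in $A$, then $vz$ is central in $H$, because its commutators lie in $N\cap P$. By Proposition \ref{rotate}(3), $\nu$ fixes both $v$ and $vz$. Hence $\nu(P)=P$ and $\nu(z)-z\in P$, as required.

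It follows that $\nu$ extends to an $F$-linear automorphism of $Q$. Such an automorphism preserves reduced norms, so $p_{\nu(b)}=p_b$ for all $b\in A$. By the Cayley--Hamilton theorem,
\begin{equation}\label{CH}
p_b(\nu^i(b))=0\ \text{ in }TA,\ \text{ for all }i\ge0.
\end{equation}
By (c), some prime ideal of $TA$ lies over $H^+/P$. The corresponding factor ring is prime and commutative, and it is finite dimensional by (b), so it equals $k$. Thus the counit extends to an algebra homomorphism $\tilde\eps\colon TA\to k$.

For every character $\chi$ we have $\chi\circ\nu=\alpha\chi$, so $\eps\circ\nu^i=\alpha^i$. Applying $\tilde\eps$ to \eqref{CH}, we see that all the scalars $\alpha^i(b)$ are roots of one monic polynomial of degree $m$, namely $\tilde\eps(p_b)$. If $\eps,\alpha,\ldots,\alpha^m$ were pairwise distinct then, since $k$ is infinite, they would take pairwise distinct values on some $b\in A$. This is impossible, so $\alpha$ has order at most $m$.
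\end{proof}

\subsection{Antipodes with no inner power}
The two results above tell us what to construct. To apply Proposition \ref{criterion} we want a matrix algebra over a commutative ring as a direct factor of $H$, since $\nu$ preserves its simple modules. To escape the proof of Theorem \ref{semiprime}, the counit must lie on another factor, which is not semiprime.

Let $k$ have characteristic zero, and let $H$ be the algebra generated by $a,x,y$ subject to the relations
\begin{equation}\label{relations}
a^4=1,\quad ax=-xa,\quad x^2=1-a^2,\quad ya=ay,\quad yx-xy=2(1+a^2)x.
\end{equation}
The element $a^2$ is central, so $e_\pm=\frac12(1\pm a^2)$ are central idempotents. Define
\begin{equation}\label{structure}
\begin{aligned}
\Delta(a)&=a\otimes a,& \eps(a)&=1,& S(a)&=a^{-1},\\
\Delta(x)&=x\otimes1+a\otimes x,& \eps(x)&=0,& S(x)&=-a^{-1}x,\\
\Delta(y)&=y\otimes1+a^2\otimes y+ax\otimes x,\quad& \eps(y)&=0,\quad& S(y)&=-a^2y+1-a^2.
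\end{aligned}
\end{equation}
The elements $a$ and $x$ generate a well known eight-dimensional Hopf algebra of Radford, and $y$ behaves like a divided square of $x$. Ore extensions with a correction term of this kind in the coproduct are studied in \cite{BOZZ}.

\begin{theorem}\label{example}
With the notation above, the following statements hold.
\begin{enumerate}
\item $H$ is free of rank eight over $k[y]$. It is affine, noetherian and PI, of Gelfand--Kirillov dimension one, and $e_-H\cong\mathrm{M}_2(k[y])$.
\item The formulas \eqref{structure} make $H$ a Hopf algebra.
\item The element $e_-y$ is central, and $S^{2m}(e_-y)=e_-y+4me_-$ for all $m\ge0$. Therefore no power of $S$ is inner.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $R$ be the algebra generated by $a,x$ subject to the first three relations in \eqref{relations}. In $e_+R$ we have $a^2=1$ and $x^2=0$, and this factor has dimension four. In $e_-R$ we have $a^2=-1$ and $x^2=2$, so this factor is a quaternion algebra, isomorphic to $\mathrm{M}_2(k)$. Hence $R$ has the basis $a^ix^j$ with $0\le i<4$ and $0\le j<2$.

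The assignments $\delta(a)=0$ and $\delta(x)=2(1+a^2)x$ define a derivation of $R$. Indeed $\delta(ax+xa)=2(1+a^2)(ax+xa)=0$ and $\delta(x^2)=4(1+a^2)(1-a^2)=0$. Thus $H$ is the Ore extension $R[y;\delta]$. It is noetherian and free of rank eight over $k[y]$ on either side, so it has Gelfand--Kirillov dimension one and embeds in $\mathrm{M}_8(k[y])$. Since $\delta$ vanishes on $e_-R$, we have $e_-H=e_-R\otimes k[y]$.\\
(2) Clearly $\eps$ respects the relations. The element $\Delta(a)$ has fourth power $1$, anticommutes with $\Delta(x)$ and commutes with $\Delta(y)$. Moreover
\[
\Delta(x)^2=x^2\otimes1+a^2\otimes x^2=1\otimes1-a^2\otimes a^2.
\]
For the last relation, put $w=ax\otimes x$. Then
\[
[w,x\otimes1]=2a(1-a^2)\otimes x,\qquad [w,a\otimes x]=-2a^2x\otimes(1-a^2),
\]
and therefore
\begin{align*}
[\Delta(y),\Delta(x)]&=2(1+a^2)x\otimes1+2a^3\otimes(1+a^2)x+[w,\Delta(x)]\\
&=2\bigl(x\otimes1+a\otimes x+a^2x\otimes a^2+a^3\otimes a^2x\bigr)\\
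&=2(1\otimes1+a^2\otimes a^2)\Delta(x).
\end{align*}
So $\Delta$ is an algebra homomorphism. The counit axiom is clear, as is coassociativity on $a$ and $x$. Both $(\Delta\otimes\id)\Delta(y)$ and $(\id\otimes\Delta)\Delta(y)$ are equal to
\[
y\otimes1\otimes1+a^2\otimes y\otimes1+a^2\otimes a^2\otimes y+ax\otimes x\otimes1+ax\otimes a\otimes x+a^2\otimes ax\otimes x.
\]
Thus $H$ is a bialgebra.

Next, $S(a)$ has fourth power $1$, anticommutes with $S(x)$ and commutes with $S(y)$. We also have $S(x)^2=-a^2x^2=1-S(a)^2$ and
\[
[S(x),S(y)]=a[x,y]=-2(1+a^2)ax=2(1+a^2)S(x),
\]
where the last step uses $(1+a^2)a=(1+a^2)a^{-1}$. So $S$ extends to an anti-homomorphism, and it suffices to check the antipode axioms on generators. They are clear for $a$ and $x$. Since $S(ax)=a^2x$ and $axS(x)=x^2$, for $y$ they read
\[
S(y)+a^2y+a^2x^2=0\quad\text{and}\quad y+a^2S(y)+x^2=0,
\]
and both hold.\\
(3) The element $e_-y$ is central by (1). We have $S(a^2)=a^2$, and so
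\begin{equation}\label{square}
S^2(y)=-S(y)a^2+1-a^2=y+2(1-a^2)=y+4e_-.
\end{equation}
This gives the formula. Inner automorphisms fix the centre, so $S^{2m}$ is not inner for any $m>0$, and then neither is $S^m$.
\end{proof}

\begin{remark}
Every character of $H$ kills $x$ and sends $a^2$ to $1$, so $\tau^l_\alpha(y)=y+\alpha(y)$. Since $\nu$ fixes $e_-y$, it follows from \eqref{square} that $\alpha(y)=-4$. Hence $\alpha$ has infinite order, as Proposition \ref{criterion} predicts. If $W_\lambda$ denotes the simple $e_-H$-module on which $y$ acts by $\lambda\in k$, then ${}_\nu W_\lambda\cong W_\lambda$, whereas the double dual of $W_\lambda$ is $W_{\lambda+4}$. Theorem \ref{semiprime} does not apply, because $e_+x$ generates a nonzero ideal of square zero.
\end{remark}

For the applications we need to diagonalise $\Delta(y)$.

\begin{lemma}\label{diagonal}
Let $\sigma,\sigma'\in\{\pm1\}$. In the factor $e_\sigma H\otimes e_{\sigma'}H$, write $\Delta(y)=u+w$ with $u=y\otimes1+\sigma(1\otimes y)$ and $w=ax\otimes x$.
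\begin{enumerate}
\item If $(\sigma,\sigma')\neq(-1,-1)$, then $w^2=0$, and $\Delta(y)=(1+w/m)^{-1}u(1+w/m)$ for some $m\in\{8,4,-4\}$.
\item If $(\sigma,\sigma')=(-1,-1)$, then $u$ and $w$ commute, and $w^2=4$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{relations}, we have $w^2=-\sigma(1-\sigma)(1-\sigma')$ and $[u,w]=mw$, where $m=2(1+\sigma)+2\sigma(1+\sigma')$. This gives (2). In case (1), $m\in\{8,4,-4\}$ and $wuw=w(wu+mw)=0$, so $(1-w/m)u(1+w/m)=u+w$.
\end{proof}

\subsection{Applications}\label{applications}
We prove the three corollaries in the order in which they were stated.

\begin{proof}[Proof of Corollary \ref{order}]
(1) If $g^m$ is central, then $S^{4m}=\kappa^m$ by Theorem \ref{radford}(2). The map $\kappa$ preserves every subcoalgebra. So for each finite dimensional subcoalgebra $C$, the space $\sum_{i=0}^{4m-1}S^i(C)$ is finite dimensional and $S$-stable. These spaces exhaust $H$.\\
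(2) By Theorem \ref{semiprime}, $S^{4nm}$ is conjugation by $g^{-nm}$ for every $m\ge1$.
\end{proof}

For the second corollary, we exponentiate the element $y$.

\begin{proof}[Proof of Corollary \ref{fields}]
(2)$\Rightarrow$(1) Choose a finite dimensional subcoalgebra $C$ which generates the given Hopf algebra. Restriction embeds the group of characters in the unit group of the algebra $C^*$. Over the algebraic closure of a finite field, the unit group of a finite dimensional algebra is torsion. Hence $\alpha$ has finite order, and Theorem \ref{radford}(3) applies.\\
(1)$\Rightarrow$(2) The formulas \eqref{relations} and \eqref{structure} define a Hopf algebra $H_\Q$ over $\Q$. Extend its structure maps $s$-adically to $H_\Q[[s]]$, and put
\[
r=\exp(2s),\qquad t=\exp(sy),\qquad O=\Z[\tfrac12][r^{\pm1}].
\]
Then $ta=at$ and $txt^{-1}=(r^2e_++e_-)x$. So the $O$-span $\HH$ of the elements $a^ix^jt^n$, for $0\le i<4$, $0\le j<2$ and $n\in\Z$, is a subalgebra. The series $\exp(s\ell)$, for distinct polynomials $\ell\in\Q[y_1,\ldots,y_p]$, are linearly independent over $\Q$. It follows that $O$ is a Laurent polynomial ring, that the above elements form an $O$-basis of $\HH$, and that the $p$-th tensor power of $\HH$ over $O$ embeds in $H_\Q^{\otimes p}[[s]]$.

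In the notation of Lemma \ref{diagonal}, we have $\exp(su)=t\otimes t^{\sigma}$. The component of $\Delta(t)$ in the factor indexed by $(\sigma,\sigma')$ is therefore
\[
(1-w/m)(t\otimes t^{\sigma})(1+w/m)\qquad\text{or}\qquad
(t\otimes t^{-1})\Bigl(\frac{r+r^{-1}}{2}+\frac{r-r^{-1}}{4}\,w\Bigr),
\]
in cases (1) and (2) respectively. Thus $\Delta(t)\in\HH\otimes_O\HH$. Moreover $\eps(t)=1$ and $S(t)=e_+t^{-1}+re_-t$. The same holds for $t^{-1}$, on replacing $s$ by $-s$. Hence $\HH$ is a Hopf algebra over $O$, in which $e_-t$ is central and $S^2(e_-t)=r^2e_-t$.

If $k$ is not algebraic over a finite field, then $k^\times$ contains an element of infinite order. Sending $r$ to this element defines a homomorphism $O\to k$. The Hopf algebra $k\otimes_O\HH$ is free of rank eight over $k[t^{\pm1}]$ on either side, so it is affine, noetherian and PI. On its centre $S^2$ has infinite order, so no power of $S$ is inner.
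\end{proof}

For the last corollary, we pass to the dual of the weight modules.

\begin{proof}[Proof of Corollary \ref{centre}]
Let $H$ be as in Theorem \ref{example}, and let $\WW$ be the class of finite dimensional $H$-modules on which $y$ is diagonalisable with eigenvalues in $\Z$. It contains $k$ and is closed under direct sums. It is closed under tensor products by Lemma \ref{diagonal}, and under duals since $S(y)=-e_+y+e_-(y+2)$. The matrix coefficients of modules in $\WW$ therefore span a Hopf subalgebra $D$ of the finite dual $H^\circ$.

Let $\chi\in D$ be the character with $\chi(a)=1$, $\chi(x)=0$ and $\chi(y)=1$. For $f\in H^*$ we have $\chi f=f\circ\tau^l_\chi$ and $f\chi=f\circ\tau^r_\chi$. Both automorphisms fix $a$ and $x$, while
\[
\tau^l_\chi(y)=y+1,\qquad\tau^r_\chi(y)=y+a^2.
\]
So they agree on $e_+H$, and are mutually inverse on $e_-H$. Hence $\chi+\chi^{-1}$ is central in $D$.

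Recall that $H=R\otimes k[y]$ as a vector space. For $\phi\in R^*$ and $n\in\Z$, define $f_{\phi,n}\in H^*$ by $f_{\phi,n}(b\,p(y))=\phi(b)p(n)$, where $b\in R$ and $p\in k[y]$. Since $\chi f_{\phi,n}=f_{\phi,n+1}$, these functionals span a finitely generated left $k[\chi^{\pm1}]$-module. Each element of $D$ vanishes on $Hp(y)$ for some squarefree polynomial $p$ with integer roots, and so lies in this module. Thus $D$ is finitely generated over $k[\chi^{\pm1}]$, and hence over the central subalgebra $k[\chi+\chi^{-1}]$. In particular, it is affine and noetherian.

Finally, let $f\in D$ be the trace function of the two-dimensional module $W_0\in\WW$. By \eqref{square}, the image of $f$ under the $2m$-th power of the antipode of $D$ takes the value $f(y+4me_-)=8m$ at $y$. So this antipode has infinite order.
\end{proof}

\end{document}
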